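\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\L{{\mathbb L}}
\def\map{\mathrm{map}}
\def\Der{\mathrm{Der}}
\def\End{\mathrm{End}}
\def\wd{\mathrm{wd}}
\def\ad{\mathrm{ad}}
\def\even{\mathrm{even}}

\begin{document}

\title[Integrable Gottlieb Elements]{Integrable Gottlieb Elements and the $2N$-Conjecture for Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The $2N$-conjecture asserts that a nonzero rational Gottlieb element of a simply connected finite complex of dimension $N$ has degree less than $2N$. We study it together with its extension to finite pairs $(X,A)$, in which $N$ is replaced by the width of the range of degrees occupied by $H^*(X,A;\Q)$. A Gottlieb element of degree $2m-1$ arises from a fibration over $S^{2m}$. We call it integrable if it arises from a fibration over $K(\Q,2m)$. We prove the bound for every integrable element, for spaces and for pairs, in a sharp form that depends on the prime factors of $m$. We then show that the bound for pairs is false without integrability. There are finite pairs with nine relative cells and width $8r$ that have a nonzero Gottlieb element of degree $18r-3$, for every odd $r\geq3$. The original conjecture remains open for non-integrable elements.
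\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be a simply connected finite complex. Its Gottlieb group $G_q(X)$ is the image in $\pi_q(X)$ of the homomorphism induced by the evaluation map $\omega\colon\map(X,X;1)\to X$ \cite{Go}. F\'elix and Halperin proved that $G_*(X)\otimes\Q$ is finite-dimensional and concentrated in odd degrees \cite{F-H}. Their argument does not say in which degrees it lies. This is the subject of the following problem.

\begin{conjecture}[{\cite[p.518]{F-H-T}}]\label{conj:2N}
Suppose $H^*(X;\Q)$ is finite-dimensional and vanishes above degree $N$. Then $G_q(X)\otimes\Q=0$ for $q\geq 2N$.
\end{conjecture}

The conjecture has a natural extension to pairs. Call $\alpha\in\pi_q(X)$ a \emph{Gottlieb element of the pair} $(X,A)$ if there is a map of pairs
$$S^q\times(X,A)\to(X,A)$$
that restricts to $\alpha$ on $S^q$ and to the identity on $X$. The \emph{width} $\wd(X,A)$ is the difference between the highest and the lowest degree in which $H^*(X,A;\Q)$ is nonzero. The extended statement is that $q<2\,\wd(X,A)$ whenever $\alpha$ is rationally nonzero. For $A=\emptyset$ this is Conjecture~\ref{conj:2N}.

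Gottlieb elements of degree $2m-1$ are the values of the connecting homomorphisms of fibrations over $S^{2m}$. We say that such an element is \emph{integrable} if the fibration can be chosen to extend over $K(\Q,2m)$. Our two main results show that integrability is what governs the extended statement.

\medskip
\noindent\textbf{Theorem A.} \emph{Let $(X,A)$ be a finite pair with $H^*(X,A;\Q)\neq0$, and let $\alpha\in\pi_{2m-1}(X)\otimes\Q$ be nonzero and integrable. Then either $\wd(X,A)\geq 2m-1$, or}
$$\wd(X,A)\geq 2m\Big(1-\frac1p\Big)$$
\emph{for some prime $p$ dividing $m$. In both cases $|\alpha|<2\,\wd(X,A)$.}

\medskip
\noindent\textbf{Theorem B.} \emph{For each odd $r\geq3$ there is a finite pair $(X,A)$ of width $8r$ with a nonzero rational Gottlieb element of degree $18r-3$.}
\medskip

Taking $A=\emptyset$ in Theorem A proves Conjecture~\ref{conj:2N} for all integrable elements, with no formality or ellipticity hypothesis on $X$. Theorem B shows that the extension to pairs is false, and that the excess over the predicted bound can be arbitrarily large. We emphasize that we do not settle Conjecture~\ref{conj:2N} itself. What remains is the case of a non-integrable element with $A=\emptyset$. By Theorem B, a proof of that case cannot be one that applies equally to pairs.

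Here is the plan of the paper. In Section~\ref{sec:deriv} we express integrability in terms of derivations of the minimal model, and we list situations in which it holds. Section~\ref{sec:bound} contains the proof of Theorem A, in the more precise form of Theorem~\ref{thm:bound}. In Section~\ref{sec:examples} we show that the bound is sharp and construct the pairs of Theorem B. An appendix supplies the results on $\Z$-graded DG algebras that are used in Section~\ref{sec:bound}.

We next describe the earlier work on which we draw. For rationally elliptic spaces, Conjecture~\ref{conj:2N} follows from the theorem of Friedlander and Halperin that all rational homotopy lies in degrees less than $2N$ \cite{Fr-H}. Lupton and Smith identified the homomorphism induced by $\omega$ on rational homotopy groups by means of derivations of Sullivan models \cite{L-S1}, and we work in their framework. In \cite{L-S2} they proved the conjecture for a Gottlieb generator whose differential is a monomial. That result does not assume integrability, so it is not contained in Theorem A. They also introduced there the terminal elements that appear in Corollary~\ref{cor:criteria}.

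The proof of Theorem A takes its cue from the localization theorem for circle actions, although no action on a finite complex is available. Homotopy fixed points of rationalized actions are studied in \cite{BFHM}. Our substitute for a fixed point is Mathew's construction of residue fields for noetherian rational $E_\infty$-rings \cite{Ma}. The appendix adapts his method of killing nilpotent even classes and then odd classes, and Lemma~\ref{lem:koszul} is essentially a special case of his results. We give complete proofs of what we use. The construction for Theorem B rests on a complex on which a central element acts null-homotopically. Such homotopies are familiar from the work of Shamash and Eisenbud on hypersurface rings \cite{Sh,Ei}.

Our conventions are as follows. From now on, spaces are rational, simply connected and of finite type, and cohomology has rational coefficients. A space is \emph{finite} if its cohomology is finite-dimensional. A \emph{finite pair} $(X,A)$ has $X$ finite and $A$ either finite or empty. If $A$ is nonempty, it contains the basepoint. DG algebras are graded commutative, except for enveloping algebras. We write $\Lambda V$ and $\L(V)$ for the free commutative algebra and the free Lie algebra on $V$. Our reference for rational homotopy theory is \cite{F-H-T}.

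\section{Derivation Spaces and Integrability}\label{sec:deriv}

By a \emph{fibration with fibre $(X,A)$} we mean a fibration $E\to B$ with fibre $X$, together with a subfibration $E_A\to B$ with fibre $A$. Its holonomy is a map of pairs $\Omega B\times(X,A)\to(X,A)$. Therefore the image of the connecting homomorphism $\pi_{q+1}(B)\to\pi_q(X)$ consists of Gottlieb elements of the pair.

\begin{definition}
An element $\alpha\in\pi_{2m-1}(X)$ is \emph{integrable} for $(X,A)$ if it is in the image of the connecting homomorphism of a fibration over $K(\Q,2m)$ with fibre $(X,A)$.
\end{definition}

In the rest of this section $X$ is finite and $A=\emptyset$. Let $(\Lambda V,d)$ be the minimal model of $X$, with augmentation $\varepsilon$. Let $\Der_n(\Lambda V)$ denote the derivations that lower degree by $n$, with differential $[d,-]$. By \cite[Th.2.1]{L-S1},
\begin{equation}\label{eq:LS}
\pi_n\big(\map(X,X;1)\big)\cong H_n\big(\Der(\Lambda V)\big)\qquad(n\geq2),
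\end{equation}
and $\omega_\#$ corresponds to $\theta\mapsto\varepsilon\theta|_V$. Here $\pi_n(X)$ is identified with the dual of $V^n$. So $\alpha$ is a Gottlieb element exactly when $\alpha=\varepsilon\theta|_V$ for a derivation cycle $\theta$.

\begin{proposition}\label{prop:MC}
An element $\alpha\in\pi_{2m-1}(X)$ is integrable if and only if there are derivations $\theta_k\in\Der_{2mk-1}(\Lambda V)$, for $k\geq1$, such that $\varepsilon\theta_1|_V=\alpha$ and
\begin{equation}\label{eq:MC}
[d,\theta_k]+\sum_{i+j=k}\theta_i\theta_j=0\qquad\text{for all }k.
\end{equation}
\end{proposition}

\begin{proof}
Fibrations over $K(\Q,2m)$ with fibre $X$ correspond to relative Sullivan algebras $(\Q[e]\otimes\Lambda V,D)$ with $|e|=2m$ that reduce to $(\Lambda V,d)$ modulo $e$. Write $D=d+\sum_k e^k\theta_k$. The equation $D^2=0$ is \eqref{eq:MC}. Up to sign, the connecting homomorphism is dual to the component $V^{2m-1}\to\Q e$ of $D$ \cite[Sec.15]{F-H-T}. This component is $\varepsilon\theta_1$. Rescaling $e$ accounts for the sign and for the choice of an element of $\pi_{2m}(K(\Q,2m))$.
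\end{proof}

Being a Gottlieb element is the case $k=1$ of \eqref{eq:MC}. Thus a Gottlieb element is a first-order deformation of the model, and it is integrable when some such deformation extends to all orders.

\begin{corollary}\label{cor:criteria}
A Gottlieb element $\alpha\in\pi_{2m-1}(X)$ is integrable in each of the following cases.
\begin{enumerate}
\item It is represented by a derivation cycle $\theta$ with $\theta^2=0$. This holds if $\alpha$ is dual to a terminal generator, that is, one that occurs in no differential.
\item The differential is homogeneous in word length.
\item $\pi_{2mk-2}\big(\map(X,X;1)\big)=0$ for all $k\geq2$.
\item It is in the image of the connecting homomorphism of a fibration with fibre $X$ whose base has free cohomology algebra.
\item It is the class of the fibre inclusion of a fibration $S^{2m-1}\to X\to B$.
\end{enumerate}
\end{corollary}

\begin{proof}
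For (1), take $\theta_1=\theta$ and $\theta_k=0$ for $k\geq 2$. For a terminal generator $v$, take $\theta=\partial/\partial v$. In case (2), the component of a derivation cycle that lowers word length is again a cycle. It maps $V$ to $\Q$, so its square is zero and (1) applies. For (3), solve \eqref{eq:MC} by induction on $k$. The sum $\sum\theta_i\theta_j=\frac12\sum[\theta_i,\theta_j]$ is a cycle of degree $2mk-2$, by the earlier equations and the Jacobi identity. It is a boundary by \eqref{eq:LS}. In case (4) the base is a product of Eilenberg--Mac Lane spaces. Every map from $S^{2m}$ to it extends over $K(\Q,2m)$, and we pull the fibration back along the extension. In case (5), $X$ is the homotopy fibre of the Euler class $B\to K(\Q,2m)$.
\end{proof}

\section{Fibrations over $K(\Q,2m)$ and the Degree Bound}\label{sec:bound}

Fix a fibration $E\to K(\Q,2m)$ with fibre a finite pair $(X,A)$. Let $e\in H^{2m}(E)$ be the image of the fundamental class. We have the Gysin sequence
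\begin{equation}\label{eq:Gysin}
\cdots\to H^{i-2m}(E,E_A)\xrightarrow{\;e\;}H^{i}(E,E_A)\to H^i(X,A)\to H^{i-2m+1}(E,E_A)\xrightarrow{\;e\;}\cdots
\end{equation}
and its analogue for $E$ and $X$. They show that $H^*(E,E_A)$ and $H^*(E)$ are finite-dimensional modulo $e$. Hence both are finitely generated $\Q[e]$-modules.

Adjoin an $m$th root of $e$ by forming
$$K=\C[e^{\pm1}]\subseteq\C[t^{\pm1}],\qquad |t|=2,\quad t^m=e.$$
The group $\mu_m$ of $m$th roots of unity acts on $\C[t^{\pm1}]$ by rescaling $t$, with ring of invariants $K$. Let $R$ be the degree zero part of $H^*(E)\otimes_{\Q[e]}\C[t^{\pm1}]$. This is a finite-dimensional commutative $\C$-algebra on which $\mu_m$ acts. The following result is the main step.

\begin{proposition}\label{prop:fixed}
If some maximal ideal of $R$ is invariant under $\mu_m$, then the connecting homomorphism $\pi_{2m}(K(\Q,2m))\to\pi_{2m-1}(X)$ is zero.
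\end{proposition}

\begin{proof}
Let $\mathcal B=(\Q[e]\otimes\Lambda V,D)$ be the model of the fibration, with $(\Lambda V,d)$ minimal. The idempotent $\eta\in R$ that belongs to the invariant maximal ideal is itself invariant. It therefore lies in $H^0(\mathcal B\otimes_{\Q[e]}K)$. Invert a cocycle that represents it. Localization is exact, so the resulting DG algebra $C_0$ over $K$ satisfies
$$H^0\big(C_0\otimes_K\C[t^{\pm1}]\big)=\eta R.$$
This is a local ring, so $C_0$ is \emph{local} in the sense of the appendix. By Lemma~\ref{lem:even}, there is a map $C_0\to C$ of DG algebras over $K$ with $H^{\even}(C)=K$.

Put $V'=V^{\leq 2m-2}$. For degree reasons $D=d$ on $V'$, so $(\Lambda V',d)$ is a DG subalgebra of $\mathcal B$ and maps to $C$. Let $\Lambda V'\otimes\Lambda\overline V{}'$ be its acyclic closure, that is, the model of the path space fibration \cite[Sec.16]{F-H-T}. This is a relative Sullivan algebra with cohomology $\Q$. It has finitely many new generators, in degrees from $1$ to $2m-3$.

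We extend the map $\Lambda V'\to C$ over the new generators one at a time. At each step the obstruction is a class in $H^j(C)$ with $2\leq j\leq 2m-2$. If $j$ is even, the class is zero, because $K$ is concentrated in degrees divisible by $2m$. If $j$ is odd and the class is nonzero, we kill it by adjoining a polynomial generator to $C$. By Lemma~\ref{lem:odd}, the enlarged algebra still has even cohomology $K$. After finitely many steps, we have a map $\mathcal B\to C$ over $\Q[e]$, with $H^{\even}(C)=K$, that sends every cocycle of $\Lambda V'$ of positive degree to a coboundary.

Now let $v\in V^{2m-1}$. We have $Dv=\lambda e+dv$ for some $\lambda\in\Q$. Since $dv$ is decomposable of degree $2m$ and $V^1=0$, it is a cocycle of $\Lambda V'$. Hence $\lambda e$ is a coboundary in $C$. But $e$ is a unit of $H^{\even}(C)=K$, so $\lambda=0$. Thus the component $V^{2m-1}\to\Q e$ of $D$ is zero, and so is the connecting homomorphism.
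\end{proof}

\begin{theorem}\label{thm:bound}
Let $(X,A)$ be a finite pair with $H^*(X,A)\neq0$. Suppose some nonzero $\alpha\in\pi_{2m-1}(X)$ is integrable for $(X,A)$. Then at least one of the following holds.
\begin{enumerate}
\item $\wd(X,A)\geq 2m-1$.
\item There are a prime $p$ dividing $m$ and integers $n_0,\dots,n_{p-1}$ such that
$$H^{n_j}(X,A)\neq0\qquad\text{and}\qquad n_j\equiv n_0+\frac{2mj}{p}\pmod{2m}.$$
\end{enumerate}
In case \textup{(2)}, $\wd(X,A)\geq 2m(1-1/p)$. In both cases $2m-1<2\,\wd(X,A)$.
\end{theorem}

\begin{proof}
Choose a fibration over $K(\Q,2m)$ that gives rise to $\alpha$. The graded $\Q[e]$-module $H^*(E,E_A)$ is a finite direct sum of cyclic modules. Suppose it has a summand $\Q[e]/(e^k)$ with generator in degree $i$. Then \eqref{eq:Gysin} gives nonzero classes of $H^*(X,A)$ in degrees $i$ and $i+2mk-1$, so (1) holds.

Otherwise $H^*(E,E_A)$ is free. By \eqref{eq:Gysin}, it has a homogeneous basis $x_1,\dots,x_s$ that restricts to a basis of $H^*(X,A)$. Choose $\delta\in\{0,1\}$ so that some $|x_i|$ is congruent to $\delta$ modulo $2$. Let $W$ be the degree $\delta$ part of $H^*(E,E_A)\otimes_{\Q[e]}\C[t^{\pm1}]$. It has the basis
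$$x_i\,t^{(\delta-|x_i|)/2},\qquad |x_i|\equiv\delta\pmod 2 .$$
Identifying the characters of $\mu_m$ with $\Z/m$, we see that the characters occurring in $W$ are the residues of the numbers $(\delta-|x_i|)/2$.

The cup product makes $W$ a nonzero $R$-module, compatibly with the action of $\mu_m$. Hence $W=\bigoplus_{\mathfrak m}W_{\mathfrak m}$, where $\mathfrak m$ runs over the maximal ideals of $R$, and $\mu_m$ permutes the summands. Choose $\mathfrak m$ with $W_{\mathfrak m}\neq0$, and let $\Gamma\subseteq\mu_m$ be its stabilizer. Since $\alpha\neq0$, Proposition~\ref{prop:fixed} shows that $\Gamma$ is a proper subgroup.

The summands in the orbit of $W_{\mathfrak m}$ form the representation induced from $\Gamma$ by $W_{\mathfrak m}$. This contains every character of $\mu_m$ that extends a given character of $\Gamma$ occurring in $W_{\mathfrak m}$. These extensions form a coset of a nonzero subgroup of $\Z/m$. They therefore include a coset of the subgroup generated by $m/p$, for some prime $p$ dividing $m$. This gives (2).

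The $p$ integers $n_j$ are distinct and congruent modulo $2m/p$. So the largest and the smallest differ by at least $(p-1)2m/p\geq m$. The remaining assertions follow.
\end{proof}

\begin{corollary}\label{cor:2N}
Let $X$ be finite, with cohomology vanishing above degree $N$. Every nonzero integrable Gottlieb element of $X$ has degree less than $2N$. In particular, this holds in each of the five cases of Corollary~\ref{cor:criteria}.\qed
\end{corollary}

\begin{corollary}\label{cor:fibration}
With $X$ as above, let $X\to E\to B$ be a fibration whose base has free cohomology algebra. For instance, $B$ may be an $H$-space or the classifying space of a compact connected Lie group. Then the sequence
$$0\to\pi_q(X)\to\pi_q(E)\to\pi_q(B)\to0$$
is exact for every $q>2N$.
\end{corollary}

\begin{proof}
The image of the connecting homomorphism consists of Gottlieb elements. It is zero in even degrees by \cite{F-H}. It is zero in odd degrees greater than $2N$ by Corollaries~\ref{cor:criteria}(4) and~\ref{cor:2N}.
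\end{proof}

\section{Examples, Computations, and a Counterexample for Pairs}\label{sec:examples}

We first note that the bounds of Theorem~\ref{thm:bound} are attained.

\begin{example}
The fundamental class of $S^{2m-1}$ is integrable, and this sphere has width $2m-1$. Next, let $p$ be a prime that divides $m$. Let $X$ have model $\Lambda(b,v)$, with $|b|=2m/p$ and $dv=b^p$. The generator $v$ has degree $2m-1$ and is terminal, so the dual element is integrable. Here $H^*(X)=\Q[b]/(b^p)$ has width exactly $2m(1-1/p)$.
\end{example}

We turn to Theorem B, for which we use Lie models. Fix an odd integer $r\geq3$. Let $L$ be the graded Lie algebra with the following basis.
$$\begin{array}{c|ccccc}
\text{element}&\psi&\xi&x&\varphi&z\\ \hline
\text{degree}&2r-1&7r-1&9r-2&16r-3&18r-4
\end{array}$$
Up to graded antisymmetry, the only nonzero brackets of basis elements are
$$[\xi,\psi]=x,\qquad[\xi,x]=\varphi,\qquad[x,x]=2z,\qquad[\psi,\varphi]=-2z.$$
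The elements $\psi,x,\varphi$ are odd, while $\xi$ and $z$ are even. The brackets of the odd elements define a symmetric form with values in the central line $\Q z$, and $\ad\,\xi$ is skew for this form. Hence the Jacobi identity holds.

In the enveloping algebra $UL$ we have $\psi^2=0$, and $z=x^2$ with $x=\xi\psi-\psi\xi$. We also have $(\ad\,\xi)^3\psi=0$. Written out, the last two relations are
\begin{align}
z&=\xi\psi\xi\psi+\psi\xi\psi\xi-\psi\xi^2\psi,\label{eq:z}\\
0&=\xi^3\psi-3\xi^2\psi\xi+3\xi\psi\xi^2-\psi\xi^3.\label{eq:cubic}
\end{align}

Let $M$ be the free right $UL$-module on $e_0,\dots,e_8$, with $|e_j|=1+jr$. We set $e_j=0$ for $j$ outside this range. Define a $UL$-linear map of degree $-1$ by
\begin{equation}\label{eq:diff}
\partial e_j=e_{j-2}\,\psi+e_{j-7}\,\xi.
\end{equation}
Then $\partial^2e_j=e_{j-4}\psi^2+e_{j-9}(\psi\xi+\xi\psi)+e_{j-14}\xi^2=0$, since $\psi^2=0$ and $j\leq8$.

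\begin{lemma}\label{lem:homotopy}
There is a $UL$-linear map $h\colon M\to M$ of degree $18r-3$ such that $\partial h+h\partial$ is multiplication by $z$.
\end{lemma}

\begin{proof}
Put $Q=\psi\xi\psi$. For $0\leq j\leq6$, put $P_j=\xi\psi\xi-\beta_j\psi\xi^2-\gamma_j\xi^2\psi$, with the following coefficients.
$$\begin{array}{c|ccccccc}
j&0&1&2&3&4&5&6\\ \hline
\beta_j&1/3&1/3&2/3&2/3&2/3&1&1\\
\gamma_j&1&1&2/3&2/3&1/3&1/3&1/3
\end{array}$$
Define
$$h(e_j)=\begin{cases}
e_{j+2}P_j+e_{j+7}Q&j=0,1,\\
e_{j+2}P_j&j=2,3,4,\\
e_{j+2}P_j+\frac13\,e_{j-3}\,\xi^3&j=5,6,\\
0&j=7,8.
\end{cases}$$
Every term raises degree by $18r-3$. Since $\psi^2=0$, we have $\psi Q=Q\psi=0$ and
$$\psi P_j=\psi\xi\psi\xi-\gamma_j\,\psi\xi^2\psi,\qquad P_j\psi=\xi\psi\xi\psi-\beta_j\,\psi\xi^2\psi.$$
The table gives $\gamma_j+\beta_{j-2}=1$ for $2\leq j\leq6$. With \eqref{eq:z}, we obtain
\begin{align*}
\psi P_j+\xi Q&=z&&(j=0,1),\\
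\psi P_j+P_{j-2}\psi&=z&&(2\leq j\leq 6),\\
P_{j-2}\psi+Q\xi&=z&&(j=7,8).
\end{align*}
The left-hand sides are the coefficients of $e_j$ in $(\partial h+h\partial)(e_j)$.

For $j\leq4$, the only other terms in $(\partial h+h\partial)(e_j)$ involve $\psi Q$ or $Q\psi$, and so vanish. For $j\geq5$ there is one other term, a multiple of $e_{j-5}$. If $j=5,6$, its coefficient is
$$\xi P_j+\tfrac13\psi\xi^3=\xi^2\psi\xi-\xi\psi\xi^2-\tfrac13\xi^3\psi+\tfrac13\psi\xi^3.$$
If $j=7,8$, its coefficient is
$$\tfrac13\xi^3\psi+P_{j-7}\,\xi=\tfrac13\xi^3\psi+\xi\psi\xi^2-\tfrac13\psi\xi^3-\xi^2\psi\xi.$$
Both are zero by \eqref{eq:cubic}.
\end{proof}

The space with Lie model $L$ is not finite. We replace it by a finite space without losing the module or the homotopy.

\begin{lemma}\label{lem:finite}
There is a DG Lie algebra $L'$ with the following properties.
\begin{enumerate}
\item $L'$ is a Lie model of a finite space $A$.
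\item $L'$ contains a central cycle $z$ of degree $18r-4$ that is not a boundary.
\item There is a semifree right DG $UL'$-module $M'$, with basis $e_0,\dots,e_8$ in degrees $1+jr$, on which multiplication by $z$ is $UL'$-linearly null-homotopic.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a minimal free model $\L(W)\to L/\Q z$ \cite[Sec.22]{F-H-T}. It is of finite type. It is surjective, because the target has zero differential. Form the pullback
$$\widehat L=\L(W)\times_{L/\Q z}L.$$
This is a central extension of $\L(W)$ by $\Q z$. The projection $\widehat L\to L$ is a surjective quasi-isomorphism, and hence so is $U\widehat L\to UL$ \cite[Sec.21]{F-H-T}.

Cycles lift to cycles along a surjective quasi-isomorphism. So we may lift $\partial e_0,\dots,\partial e_8$ in turn, and obtain a semifree $U\widehat L$-module $\widehat M$ on the same basis with a quasi-isomorphism $\widehat M\to M$. The map of complexes $\End_{U\widehat L}(\widehat M)\to\End_{UL}(M)$ is then a quasi-isomorphism. Multiplication by $z$ is a cycle of the first complex. Its image is a boundary by Lemma~\ref{lem:homotopy}, so it is the boundary of some $\widehat h$.

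The differential of $\widehat M$ and the map $\widehat h$ have finitely many matrix entries. For large $k$ these all lie in $UL'$, where $L'\subseteq\widehat L$ is the preimage of $\L(W_{\leq k})$. This gives (3). The cycle $z$ is not a boundary in $L'$, since its image in $L$ is nonzero. Finally, the extension $\Q z\to L'\to\L(W_{\leq k})$ models a fibration with fibre the odd sphere $S^{18r-3}$ and with finite base. Its total space $A$ is therefore finite.
\end{proof}

\begin{theorem}\label{thm:counter}
For each odd $r\geq3$ there is a finite pair $(X,A)$ such that $H^*(X,A)$ is one-dimensional in each of the degrees $2,\,2+r,\,\dots,\,2+8r$ and is zero otherwise, and such that $(X,A)$ has a nonzero Gottlieb element $\alpha$ of degree $18r-3$. Thus
$$|\alpha|-2\,\wd(X,A)=2r-3>0.$$
\end{theorem}

\begin{proof}
Write $q=18r-3$. Let $L'$ act on $M'$ from the left by $l\cdot y=-(-1)^{|l||y|}\,y\,l$. Extend this action by derivations to $\L(M')$, and form the DG Lie algebra
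$$\mathcal L=L'\ltimes\L(M').$$
As a graded Lie algebra, $\mathcal L$ is the free product of $L'$ and $\L(e_0,\dots,e_8)$. It is therefore a Lie model of a space $X$ obtained from $A$ by attaching nine cells, of dimensions $|e_j|+1=2+jr$ \cite[Sec.24]{F-H-T}. No two of these dimensions are adjacent, so $H^*(X,A)$ is as stated and $X$ is finite. Let $\alpha\in\pi_q(X)$ correspond to the class of $z$. It is nonzero, because $\mathcal L$ retracts onto $L'$.

By Lemma~\ref{lem:finite}(3), there is a $UL'$-linear map $h'\colon M'\to M'$ of degree $q$ such that $\partial h'+h'\partial$ is the left action of $z$. By its linearity, $h'$ extends to a derivation $H$ of $\mathcal L$ that vanishes on $L'$. The derivations $\partial H+H\partial$ and $\ad\,z$ agree on $M'$, and both vanish on $L'$. Hence
\begin{equation}\label{eq:H}
\partial H+H\partial=\ad\,z\qquad\text{on }\mathcal L.
\end{equation}

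Let $u$ be a generator of odd degree $q$. Form the graded Lie algebra $\mathcal E=\L(u)\ltimes\mathcal L$, in which $[u,y]=H(y)$ for $y\in\mathcal L$. Extend $\partial$ to $\mathcal E$ by setting $\partial u=z$. By \eqref{eq:H}, this respects the relations $[u,y]=H(y)$. Also $\partial^2u=\partial z=0$. We obtain a short exact sequence of DG Lie algebras
$$0\to\mathcal L\to\mathcal E\to(\L(u),0)\to0.$$
It contains the short exact sequence with middle term $\L(u)\ltimes L'$ and kernel $L'$. By Quillen's theory \cite{Qu}, these sequences model a fibration over $S^{q+1}$ with fibre $(X,A)$. Since $\partial u=z$, its connecting homomorphism takes the fundamental class to $\pm\alpha$. So $\alpha$ is a Gottlieb element of the pair.
\end{proof}

For $r=3$ the pair has width $24$ and the Gottlieb element has degree $51$. As $r$ grows, the ratio of the degree to the width tends to $9/4$.

\begin{corollary}
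The element $\alpha$ of Theorem~\ref{thm:counter} comes from an integrable element of $\pi_q(A)$, but it is not integrable for the pair $(X,A)$.
\end{corollary}

\begin{proof}
The first assertion follows from the spherical fibration in the proof of Lemma~\ref{lem:finite} and Corollary~\ref{cor:criteria}(5). The second follows from Theorem~\ref{thm:bound}.
\end{proof}

\begin{remark}
Formula \eqref{eq:diff} says that, up to a shift and signs, $H^*(X,A)$ is $\Q[s]/(s^9)$ with $|s|=r$. The classes of $H^*(A)$ dual to $\psi$ and $\xi$ act as multiplication by $s^2$ and $s^7$. Because $r$ is odd, $\Q[s]/(s^9)$ is not graded commutative. So this module is not the cohomology algebra of a space, and the construction does not disprove Conjecture~\ref{conj:2N}. It does show that the conjecture cannot be deduced merely by regarding the cochains of $X$ as a finite module that is compatible with a Gottlieb derivation.
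\end{remark}

\appendix

\section{}

Here we prove the results on DG algebras used in Proposition~\ref{prop:fixed}. The method is that of \cite{Ma}. All DG algebras in this appendix are $\Z$-graded and commutative over $K=\C[e^{\pm1}]$. Every nonzero homogeneous element of $K$ is a unit. We write $C_t=C\otimes_K\C[t^{\pm1}]$, so that $H(C)$ embeds in $H(C_t)=H(C)\otimes_K\C[t^{\pm1}]$.

Call $C$ \emph{local} if $H(C)$ is finitely generated over $K$ and $H^0(C_t)$ is a local ring. In that case $H^0(C_t)$ is finite-dimensional over $\C$, so its residue field is $\C$ and its maximal ideal is nilpotent.

\begin{lemma}\label{lem:koszul}
Let $C$ be local, and let $c\in C$ be a cocycle of even degree whose class is nilpotent. Then $C'=C\otimes\Lambda(u)$, with $du=c$, is local.
\end{lemma}

\begin{proof}
As a complex, $C'$ is the cone of multiplication by $c$. So $H(C')$ is finitely generated over $K$. It is nonzero, because a nilpotent class does not act invertibly on $H(C)\neq0$. It remains to show that $H^0(C'_t)$ has no idempotents other than $0$ and $1$.

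Let $\widetilde C=C_t\otimes\Lambda(\gamma,u)$, with $|\gamma|=|c|$, $d\gamma=0$ and $du=c-\gamma$. The inclusion $C_t\to\widetilde C$ is a quasi-isomorphism. The element $\gamma$ is a non-zero-divisor and is cohomologous to $c$. Put $C_k=\widetilde C/(\gamma^k)$, so that $C_1=C'_t$.

We claim that idempotents lift along $H^0(C_{k+1})\to H^0(C_k)$. The kernel $I$ of $C_{k+1}\to C_k$ has square zero. Hence $H(I)$ is a module over $H(C_k)$, and the connecting map $\Delta\colon H(C_k)\to H(I)$ is a derivation. If $\eta\in H^0(C_k)$ is idempotent, then $\Delta\eta=2\eta\,\Delta\eta$. Multiplying by $\eta$ gives $\eta\,\Delta\eta=0$, and so $\Delta\eta=0$. Thus $\eta$ lifts to a class $y\in H^0(C_{k+1})$. The kernel of $H(C_{k+1})\to H(C_k)$ is the image of $H(I)$, so it has square zero. Therefore $3y^2-2y^3$ is an idempotent that lifts $\eta$. This proves the claim.

Choose $k$ so that $\gamma^k$ is a coboundary in $\widetilde C$. Since $\gamma^k$ is a non-zero-divisor, $C_k$ is quasi-isomorphic to $\widetilde C\otimes\Lambda(v)$ with $dv=\gamma^k$. Subtracting a primitive of $\gamma^k$ from $v$ gives $H(C_k)\cong H(C_t)\otimes\Lambda(v')$, with $v'$ of odd degree. So $H^0(C_k)$ is a square-zero extension of the local ring $H^0(C_t)$, and its only idempotents are $0$ and $1$. By the claim, the same is true of $H^0(C_1)$.
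\end{proof}

\begin{lemma}\label{lem:even}
If $C$ is local, there is a map $C\to C_\infty$ of DG algebras over $K$ such that $K\to H^{\even}(C_\infty)$ is an isomorphism.
\end{lemma}

\begin{proof}
We first show that each $y\in H^{2j}(C)$ is the sum of an element of $K$ and a nilpotent class. Let $\lambda\in\C$ be the residue of $yt^{-j}\in H^0(C_t)$. The group $\mu_m$ preserves the unique maximal ideal and acts trivially on the residue field. An element $\zeta\in\mu_m$ multiplies $yt^{-j}$ by $\zeta^{-j}$. So $\lambda=0$ unless $m$ divides $j$. If $\lambda=0$, then $y$ is nilpotent. Otherwise $y-\lambda e^{j/m}$ is nilpotent.

The nilpotent classes of even degree form a finitely generated graded $K$-module. Kill a finite set of homogeneous generators, one after another, by adjoining exterior variables. By Lemma~\ref{lem:koszul}, the result $C^{(1)}$ is again local. The image of $H^{\even}(C)$ in $H(C^{(1)})$ lies in $K$. Repeat the construction to get
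$$C\to C^{(1)}\to C^{(2)}\to\cdots,$$
and let $C_\infty$ be the colimit. Then $K\to H^{\even}(C_\infty)$ is onto. The unit is nonzero in the cohomology of every stage, and hence in $H(C_\infty)$. So the map is also injective.
\end{proof}

\begin{lemma}\label{lem:odd}
Suppose $H^{\even}(C)=K$, and let $c\in C$ be a cocycle of odd degree whose class is nonzero. Let $C'=C[u]$, with $du=c$. Then $H^{\even}(C')=K$.
\end{lemma}

\begin{proof}
Differentiation with respect to $u$ is a locally nilpotent chain map $T$ of even degree. It gives a short exact sequence of complexes
$$0\to C\to C'\xrightarrow{\;T\;}C'\to0.$$
The connecting map takes the class of $\lambda\in K$ to $\lambda[c]$.

Suppose that a homogeneous class $y\in H^{\even}(C')$ has $Ty\neq0$. Choose $k\geq1$ with $T^ky\neq0$ and $T^{k+1}y=0$. By exactness, $T^ky$ is the image of some nonzero homogeneous $\lambda\in H^{\even}(C)=K$. It also lies in the image of $T$, so $\lambda[c]=0$. This is impossible, since $\lambda$ is a unit. Hence $T$ vanishes on $H^{\even}(C')$, and $K\to H^{\even}(C')$ is onto.

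If this map were not injective, the unit would be a coboundary, and so $H(C')=0$. The long exact sequence would then give $H(C)=0$, which is false.
\end{proof}

\end{document}
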